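\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Trace}{{\rm Trace}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{The monodromy group $2.J_2$ via Sylow's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, which avoids the classification of finite linear groups of degree six, of the theorem of Katz and Rojas-Le\'on that the local system attached to $x^7+tx$ in characteristic $5$ has arithmetic and geometric monodromy groups $2.J_2$.
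\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the setting}

Choose a prime $\ell\neq5$, an isomorphism $\overline{\Q_\ell}\cong\C$, a square root of $5$, and a nontrivial additive character $\psi$ of $\F_5$. If $k$ is a field with $q=5^r$ elements, put $\psi_k=\psi\circ\Trace_{k/\F_5}$ and $\sqrt q=(\sqrt5)^r$. Writing $pr$ for the projection $(x,t)\mapsto t$, consider the sheaves
$$\sG=R^1pr_!\,\sL_{\psi(x^7+tx)}(1/2),\qquad \sH=R^1pr_!\,\sL_{\psi(x^7/t+x)}(1/2)$$
on $\A^1/\F_5$ and on $\G_m/\F_5$ respectively. Their traces at a $k$-point $t$ are
$$-\frac1{\sqrt q}\sum_{x\in k}\psi_k(x^7+tx),\qquad -\frac1{\sqrt q}\sum_{x\in k}\psi_k(x^7/t+x).$$
Both polynomials are odd in $x$, so the traces are real and lie in $K:=\Q(\sqrt5)$. The substitution $x\mapsto tx$ identifies the pullback $[7]^\star\sH$ under $t\mapsto t^7$ with $\sG|\G_m$. As usual, $G_{geom}\lhd G_{arith}$ are the Zariski closures of the images of the geometric and arithmetic fundamental groups.

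We need two standard facts, which have nothing to do with the particular pair $(5,7)$.
\begin{itemize}
\item[(a)] Both sheaves are lisse of rank $6$ and pure of weight zero, and cup product puts each in duality with its analogue for $\overline\psi$ \cite[3.7.2--3.7.3]{De}. Composing with $x\mapsto-x$ gives an alternating self-duality, so $G_{arith}\subset Sp(6)$.
\item[(b)] The sheaf $\sG$, which is geometrically the Fourier transform of $\sL_{\psi(x^7)}$, is geometrically irreducible, and all its slopes at $\infty$ are $7/6$; see \cite[Chapter 7]{Ka-ESDE} or \cite[Theorem 17]{Ka-MG}.
\end{itemize}
Hence $\sH$ is geometrically irreducible, its slopes at $\infty$ are all $1/6$, and the inertia group at $0$ acts on it through a group of order dividing $7$. This order is exactly $7$. Otherwise $\sH$ would extend to an irreducible lisse sheaf on $\A^1/\overline{\F_5}$, and the Euler--Poincar\'e formula would read $-\dim H^1_c=6-1$.

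Katz and Rojas-Le\'on \cite{KRL} proved that $\sG$ and $\sH$ (their $\sG_{5,7}$ and $\sH_{5,7}(1/2)$) have $G_{geom}=G_{arith}=2.J_2$, the double cover of the Hall--Janko group. They obtain finiteness from the digit sum criterion of \cite{R-L}, which they verify by an induction with cases. They then show that the group is primitive and tensor indecomposable, and go through Lindsey's classification \cite{Lind} of finite linear groups of degree six with the help of the Atlas. The later general theory of Katz and Tiep \cite{KT} rests on the classification of finite simple groups.

In the first part of this paper we prove finiteness. The reduction to digit sums is that of Kubert, Katz and Rojas-Le\'on \cite{Ka-G2,R-L}. The digit inequality then follows from one telescoping sum over the carries of a multiplication. The use of cyclic carries for such inequalities is due to Hollmann and Xiang \cite{HX}; see also \cite[\S4]{HHKWX}.

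In the second part we compute the order of the group. The decomposition groups at $0$ and $\infty$ supply the normalizers of a Sylow $7$-subgroup and of a Sylow $5$-subgroup. Sylow's congruences leave two possible orders, and one of these is quickly excluded. We find that the group is perfect, and that modulo $\pm1$ it is simple of order $604800$. This replaces the proofs of primitivity and tensor indecomposability, Lindsey's classification, and the inspection of character tables. The only list we use is that of the finite subgroups of $PGL(2,\C)$. To put a name to the group, we quote the following.
\begin{itemize}
\item[(c)] Up to isomorphism, $J_2$ is the only simple group of order $604800$ \cite{HW}. Its Schur multiplier has order $2$ \cite{MW}, so $2.J_2$ is its only perfect central extension with kernel of order $2$.
\end{itemize}

The tools of the second part are classical. Bounding the order of a linear group by reduction modulo a prime goes back to Minkowski (see \cite{Se}), and combining such bounds with Sylow's congruences is in the tradition of Blichfeldt and Brauer. The positivity argument in Lemma \ref{torus} is of a kind familiar from lattices over $\Q(\sqrt5)$, for whose relation to $2.J_2$ see \cite{Ho}.

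\section{Finiteness}

Let $s(a)$ be the sum of the base $5$ digits of an integer $a\ge0$.

\begin{lem}\label{digits}
Let $q=5^r$, and let $0\le a,b<q-1$ with $b\equiv7a \pmod{q-1}$. Then $s(a)\le s(b)+2r$.
\end{lem}

\begin{proof}
Define $F:\Z\to\Z$ by the rule $F(n+7)=F(n)+1$ and the middle row of the table
$$\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
F(n)&0&1&0&1&2&3&2\\
F(5n)&0&3&2&3&4&5&4
\end{array}$$
Then $F(n+1)\le F(n)+1$ for all $n$, and $F(5n)\le F(n)+2$ for $0\le n\le6$.

We have $7a+c=b+cq$ for some $c$ with $0\le c\le6$. Let $a_i,b_i$ be the digits of $a,b$. Computing $7a+c$ by long multiplication gives carries $c_i\in\{0,\dots,6\}$ with $c_0=c_r=c$ and
$$7a_i+c_i=5c_{i+1}+b_i\qquad(0\le i<r).$$
Applying $F$, we get $a_i+F(c_i)\le F(c_{i+1})+2+b_i$. Now sum over $i$.
\end{proof}

\begin{thm}\label{finite}
The group $G_{arith}$ of $\sH$ is finite, and its traces lie in $K$.
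\end{thm}

\begin{proof}
Let $\#k=q=5^r$. Put $S(t)=\sum_{x\in k}\psi_k(x^7/t+x)$, and write $\tau(\chi)=\sum_{x\in k^\times}\chi(x)\psi_k(x)$ for the Gauss sum of a character $\chi$ of $k^\times$. Summing first over $t$, we find
$$\sum_{t\in k^\times}\overline\chi(t)S(t)=
\begin{cases}\tau(\chi)\tau(\chi^{-7})&\text{if }\chi\neq1,\\ q&\text{if }\chi=1.\end{cases}$$
Fix a $5$-adic valuation $v$ of $\overline\Q$ with $v(5)=4$, and let $\omega$ be the corresponding Teichm\"uller character. Stickelberger's theorem says that $v(\tau(\omega^{-b}))=s(b)$ for $0\le b<q-1$. For $\chi=\omega^a\ne1$, with $a,b$ as in Lemma \ref{digits}, it gives
$$v\bigl(\tau(\chi)\tau(\chi^{-7})\bigr)=4r-s(a)+s(b)\ge2r=v(\sqrt q).$$
As $v(q-1)=0$, Fourier inversion shows that $S(t)/\sqrt q$ is an algebraic integer. It lies in $K$, and both its conjugates have absolute value at most $6$, by (a) applied to every $\psi$.

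So the Frobenius traces of $\sH$ take only finitely many values, all in $K$. By Chebotarev's theorem, the same is true of the traces of all elements in the image of $\pi_1$. Being irreducible, this image contains a basis $h_1,\dots,h_{36}$ of the matrix algebra. An element $h$ is determined by the numbers $\Trace(hh_i)$, so the image is finite.
\end{proof}

\section{Identification of the monodromy groups}

Let $G\subset Sp(V)$, $V=\C^6$, be the group $G_{arith}$ of $\sH$. Its elements have their characteristic polynomials in $K[X]$. So none has order $25$ or prime order greater than $7$, since a root of unity of such an order has degree at least $10$ over $K$. If a character $\lambda$ of an abelian subgroup $A$ occurs exactly once in $V$, then any $h\in C_G(A)$ acts on the $\lambda$-eigenline by the root of unity
\begin{equation}\label{eigen}
\frac1{|A|}\sum_{a\in A}\lambda(a)^{-1}\Trace(ah)\in K(\lambda(A)).
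\end{equation}

\begin{lem}\label{bound}
The order of $G$ divides $2^{10}\cdot3^4\cdot5^3\cdot7$.
\end{lem}

\begin{proof}
Since $11\nmid|G|$, the reduction of $V$ to characteristic $11$ is faithful, absolutely irreducible and symplectic. Its traces lie in $\F_{11}$, where $5=4^2$, so it is defined over $\F_{11}$. Thus $|G|$ divides
$$|Sp(6,11)|=2^{10}\cdot3^4\cdot5^3\cdot7\cdot11^9\cdot19\cdot37\cdot61,$$
and it has no prime factor greater than $7$.
\end{proof}

We next look at the inertia groups. The points $0$ and $\infty$ are rational over $\F_5$, so at each of them a Frobenius element normalizes the inertia group and acts on its tame quotient by raising to the fifth power.

Let $P\lhd I$ be the images in $G$ of the wild inertia group and the inertia group at $\infty$, and let $\sigma\in I$ generate the cyclic group $I/P$. All slopes are $1/6$ and Swan conductors are integers, so $I$ is irreducible on $V$. By Clifford theory for a cyclic quotient, $V|P$ is a sum of distinct irreducibles, permuted cyclically by $\sigma$. Their common degree divides both $6$ and $|P|$, so they are six nontrivial linear characters. Inversion permutes these without fixed points and commutes with the $6$-cycle $\sigma$, so it coincides with $\sigma^3$. We may therefore call the characters $\lambda_1^{\pm1},\lambda_2^{\pm1},\lambda_3^{\pm1}$, where $\sigma^2$ permutes $\lambda_1,\lambda_2,\lambda_3$ cyclically. Then
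$$V=V_1\oplus V_2\oplus V_3,$$
where $V_i$ is the symplectic plane spanned by the eigenlines for $\lambda_i^{\pm1}$. On each $V_i$ the element $\sigma^3$ exchanges the two lines and has determinant one. Hence $-1=\sigma^6\in I$.

Put $C=C_G(P)$ and $N=N_G(P)$. We record an element of $C$ by its eigenvalues on the eigenlines for $\lambda_1,\lambda_2,\lambda_3$. By \eqref{eigen}, this gives inclusions
$$\pm P\subset C\subset\mu_{10}^3,$$
and $P$ and $C$ are stable under cyclic shifts of the coordinates.

Finally, let $g\in G$ generate the image of inertia at $0$. It has order $7$. Since $[K(\mu_7):K]=6$, its eigenvalues are the six primitive seventh roots of unity.

\begin{lem}\label{seven}
We have $C_G(g)=\pm\langle g\rangle$ and $|N_G(\langle g\rangle)|=84$.
\end{lem}

\begin{proof}
By \eqref{eigen}, an element of $C_G(g)$ acts on a given eigenline of $g$ by a root of unity in $K(\mu_7)$, which determines its action on the other eigenlines by Galois conjugation. That field has only $14$ roots of unity, whence the first assertion. Frobenius at $0$ conjugates $g$ to $g^5$, and $5$ has order $6$ modulo $7$, whence the second.
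\end{proof}

From now on $\zeta$ denotes a primitive fifth root of unity.

\begin{lem}\label{torus}
The group $C$ does not contain $\mu_5^3$.
\end{lem}

\begin{proof}
Suppose that it does. Let $u_i\in G$ have eigenvalues $\zeta^{\pm1}$ on $V_i$ and be trivial on the other two planes. The number $\delta=2-\zeta-\zeta^{-1}$ is $\sqrt5$ times a unit, and $e_i=(2-u_i-u_i^{-1})/\delta$ is the projection onto $V_i$.

As a finite symplectic group, $G$ preserves a quaternionic Hermitian structure on $V$, for which the $V_i$ are perpendicular lines. So each $h\in G$ is a unitary $3\times3$ matrix of quaternions $h_{ij}$. View these as complex $2\times2$ blocks. Their norms are
$$n_{ij}=\det h_{ij}=\tfrac12\Trace(e_ihe_jh^{-1})\in K.$$
We have $n_{ij}\ge0$. The conjugate of $n_{ij}$ is also $\ge0$, by the same formula for the Galois conjugate representation.

The operator $(1-u_i)h(1-u_j)h^{-1}$ comes from $\Z[G]$, so its eigenvalues are algebraic integers. It maps $V$ into $V_i$, and its determinant on $V_i$ is $(\delta n_{ij})^2$. Thus $\sqrt5\,n_{ij}$ is an integer of $K$, which implies that $\Trace_{K/\Q}(n_{ij})\in\Z$. This trace is positive if $h_{ij}\neq0$. But $n_{i1}+n_{i2}+n_{i3}=1$ has trace $2$. We conclude that \emph{every row of every element of $G$ contains a zero.}

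Suppose that some row of some $h$ has two nonzero entries. By unitarity, a second row is nonzero in exactly the same two places, and the third row vanishes there. Multiplying $h$ on both sides by powers of $\sigma^2$, we obtain elements of $G$ of the shapes
$$\begin{pmatrix}*&*&0\\ *&*&0\\0&0&*\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}*&0&0\\0&*&*\\0&*&*\end{pmatrix},$$
with all stars nonzero. The first row of their product contains no zero, which is impossible. So $G$ permutes the three planes $V_i$, and $g$ preserves $V_1$. Then $\Trace(e_1g)\in K$ equals $\xi+\xi^{-1}$ for a primitive seventh root of unity $\xi$, a contradiction.
\end{proof}

\begin{prop}\label{count}
The group $P$ equals $\{z\in\mu_5^3:z_1z_2z_3=1\}$ and is a Sylow $5$-subgroup of $G$. Moreover $C=\pm P$, $|N|=600$, and $[G:N]$ is $56$ or $2016$.
\end{prop}

\begin{proof}
Since $P$ has more than five characters, Lemma \ref{torus} shows that $P=C\cap\mu_5^3$ has order $25$. Its annihilator in the character group $\F_5^3$ is a line stable under cyclic shifts. As $\F_5$ has no nontrivial cube root of unity, this line is spanned by $(1,1,1)$.

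The group $N/C$ acts faithfully on the $\lambda_i^{\pm1}$, by signed permutations which preserve that line. So it has order at most $12$. It contains the class of $\sigma$, of order $6$, and Frobenius at $\infty$ inverts this class. Hence $|N/C|=12$. The group $C\cap\{\pm1\}^3$ contains $-1$ and is stable under shifts, so it has order $2$ or $8$. Accordingly $|N|=600$ or $2400$. In both cases $P$ is a Sylow subgroup of its normalizer, and therefore of $G$.

By Lemma \ref{bound}, we can now write $|G|=4200m$ with $m\mid2^7\cdot3^3$. By Lemma \ref{seven} there are $50m$ Sylow $7$-subgroups, so $m\equiv1\pmod7$. This means that
$$m\in\{1,\ 8,\ 36,\ 64,\ 288\}.$$
We also have $[G:N]\equiv1\pmod5$. If $|N|=2400$, this says that $m\equiv2\pmod5$, which is impossible. So $|N|=600$ and $[G:N]=7m$, where $m\equiv3\pmod5$. Thus $m=8$ or $288$.
\end{proof}

\begin{prop}\label{order}
We have $|G|=1209600=2^8\cdot3^3\cdot5^2\cdot7$ and $G=G_{geom}$.
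\end{prop}

\begin{proof}
The six subgroups of order $5$ in $P$ are generated by the cyclic shifts of
$$x=(\zeta,\zeta^{-1},1)\quad\text{and}\quad y=(\zeta,\zeta,\zeta^{-2}).$$
Suppose that $z\in\{x,y\}$ lies in a second Sylow $5$-subgroup $P'$. The group $L=\langle P,P'\rangle$ is nonabelian and centralizes $z$. The eigenspaces of $z$ have dimension at most two, so $L$ acts noncommutatively on a two-dimensional eigenspace $W$. Its image in $PGL(W)$ is finite, noncyclic, and generated by elements of order $5$, so it is $A_5$.

We claim that $z\ne y$. The commutator group $[L,L]$ acts on $W$ through a subgroup of $SL(W)$ of even order, so one of its elements acts on $W$ as $-1$. If $z=y$, this element is $-1$ on $W\oplus W^\vee=V_1\oplus V_2$, and it is trivial on the two eigenlines of $y$ which span $V_3$. So it is $(-1,-1,1)$, contrary to $C=\pm P$.

Let $d$ be the number of Sylow $5$-subgroups containing $x$. They are the Sylow $5$-subgroups of $C_G(x)$, so $d$ divides $|G|$. The Sylow $5$-subgroups meeting $P$ trivially are permuted freely by $P$. By the claim,
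$$[G:N]=1+3(d-1)+25j\qquad\text{for some }j\ge0.$$
If $[G:N]=56$, this forces $d=11$, which does not divide $|G|$. Hence $[G:N]=2016$, which gives the order of $G$.

Since $2016\not\equiv1\pmod{25}$, we have $d>1$. So a group $L$ as above exists for $z=x$, and it lies in the normal subgroup $G_{geom}\supset P$. By the Frattini argument, $N_L(P)$ maps onto a Sylow $5$-normalizer of $A_5$, which is dihedral. Thus some element of $N_L(P)$ centralizes $x$ but not $P$. No element of $I$ does so, because $I/C$ acts on $P$ through the group of order $6$ generated by cyclic shifts and inversion. As $[N:I]=2$, it follows that $N\subset G_{geom}$. By the Frattini argument again, $G=G_{geom}N=G_{geom}$.
\end{proof}

\begin{thm}\label{main}
Both monodromy groups of $\sH$ are equal to $2.J_2$, acting in an irreducible symplectic representation of degree six with character field $\Q(\sqrt5)$.
\end{thm}

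\begin{proof}
We show that a normal subgroup $M$ of $G$ either equals $G$ or lies in $\{\pm1\}$.

If $7$ divides $|M|$, then $G=M\cdot N_G(\langle g\rangle)$, so $|G/M|$ divides $12$. Since $G=G_{geom}$, the quotient $G/M$ is the group of a connected Galois covering of $\G_m/\overline{\F_5}$. By its order, this covering is unramified at $0$ and tame at $\infty$. Such a covering is trivial, so $M=G$.

Suppose that $7\nmid|M|$. We may assume that $-1\in M$. For $p=3,5$, the number of Sylow $p$-subgroups of $M$ is prime to $7$, so $g$ normalizes one of them, $Q$. By Lemma \ref{seven} it centralizes no nontrivial element of $Q$, so $|Q|\equiv1\pmod7$. As $|Q|$ divides $27$ or $25$, we get $Q=1$. Thus $|M|$ divides $2^8$. Both $\langle g\rangle$ and $P$ act on $M$ with $\pm1$ as their only fixed points, so $|M|\equiv2\pmod{35}$. The order of $2$ modulo $35$ is $12$, and therefore $|M|=2$.

It follows that $G$ is perfect and that $G/\{\pm1\}$ is simple of order $604800$. By (c), $G=2.J_2$. The character field is all of $K$, since the element $x$ has trace $1\pm\sqrt5$.
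\end{proof}

The passage to the affine line is as in \cite{KRL}.

\begin{cor}
Both monodromy groups of $\sG$ are equal to $2.J_2$, in the same representation.
\end{cor}

\begin{proof}
Since $\sG|\G_m=[7]^\star\sH$, both groups are subgroups of $G$, and the geometric one is normal with quotient of order dividing $7$. As $G$ is perfect, this quotient is trivial.
\end{proof}

\end{document}
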